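\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[small,it]{caption}
\usepackage{tikz}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\rect}{\operatorname{rect}}
\newcommand{\smallplot}[3]{%
  \begin{scope}[shift={(#1,0)}]
  \draw[gray,thick] (0.3,0.3) rectangle (9.7,9.7);
  \foreach \y [count=\x] in {#2} {\fill (\x,\y) circle (0.27);}
  \node at (5,-1.2) {\small #3};
  \end{scope}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}

\title{A short proof of the characterisation of classes with\\
monotone griddable simple permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

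\begin{document}
\maketitle

\begin{abstract}
Albert, Atminas and Brignall found the obstructions that prevent the simple
permutations of a class from being monotone griddable. We give a short proof of
their theorem, by growing a rectangle from a copy of 21 and counting the steps
at which it reaches further copies of 21.
\end{abstract}

\section{Introduction}

Much can be learnt about a permutation class from its simple permutations. If
there are only finitely many, then the class is finitely based and has an
algebraic generating function~\cite{aa}, and these conclusions persist when the
simple permutations are geometrically griddable~\cite{arv}. A necessary
condition for the latter is that they be monotone griddable, and Albert, Atminas
and Brignall determined exactly when this happens. The purpose of this paper is
to give a simpler proof of their result. The structures in it are defined in
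Section~\ref{subsec-structures}, and some are drawn in Figure~\ref{fig-saw}.

\begin{theorem}[Albert, Atminas and Brignall~\cite{aab}]\label{thm-grid}
The simple permutations of a class $\C$ fail to be monotone griddable precisely
when $\C$ contains, up to symmetry, at least one of the following:
\begin{itemize}\setlength{\itemsep}{0pt}
\item parallel sawtooth alternations of unbounded length;
\item sliced wedge sawtooth alternations of unbounded length;
\item proper pin sequences with an unbounded number of turns;
\item spiral proper pin sequences with an unbounded number of extensions.
\end{itemize}
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.26]
\smallplot{0}{5,1,4,7,2,6,9,3,8}{parallel}
\smallplot{12}{5,3,4,7,2,6,9,1,8}{wedge}
\smallplot{24}{5,1,4,7,3,6,9,2,8}{sliced, type 1}
\smallplot{36}{5,3,7,2,6,9,1,8,4}{sliced, type 2}
\smallplot{48}{4,9,3,6,2,5,8,1,7}{sliced, type 3}
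\end{tikzpicture}
\caption{Sawtooth alternations and sliced wedge sawtooth alternations of length
9.}\label{fig-saw}
\end{figure}

Write $\oplus_k21$ for $21\,43\cdots(2k)(2k-1)$, the sum of $k$ copies of 21,
and $\ominus_k12$ for its reverse. As in~\cite{aab}, griddability enters only
through the following criterion.

\begin{theorem}[Huczynska and Vatter~{\cite[Theorem 2.5]{hv}}]\label{thm-hv}
A permutation class is monotone griddable if and only if there is a $k$ for
which it contains neither $\oplus_k21$ nor $\ominus_k12$.
\end{theorem}

The task, then, is to understand simple permutations that contain a long sum of
21s. The original proof, which is the only one we know of, first establishes the
next result, with a larger bound.

\begin{theorem}[cf.~{\cite[Theorem 1.3]{aab}}]\label{thm-saw}
A simple permutation containing a sum of $(20n^3)^{4n^2}$ copies of 21 contains
a sawtooth alternation of length $3n$ or an increasing oscillation of length
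$n$.
\end{theorem}

In~\cite{aab} this takes a case analysis of the substitution decomposition,
followed by an induction on the combined length of eight kinds of sawtooth
alternation. Theorem~\ref{thm-grid} is then obtained by following a pin sequence
through a wedge sawtooth alternation, with separate cases for the directions of
the pins and for the two senses in which a spiral can wind.

We use a single device instead. Starting from a copy of 21, we enlarge a
rectangle as far as its slicing points allow, alternately in height and in
width, and we count the steps at which it reaches a new copy of 21 to its
north-east or south-west. If there are always few such steps, then one step must
jump over a fixed proportion of any sum of 21s, and these jumps give the
sawtooth alternations. If there are many, then we obtain turns or extensions by
one local argument, valid for spirals of either sense. This proves
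Theorem~\ref{thm-grid} without Theorem~\ref{thm-saw}, which becomes a short
by-product.

We assume no result of~\cite{aab}, but we do keep several of its ideas: the
elementary observations in Section~\ref{sec-prelim}, the nesting of sliced
copies of 21, the fact that one long jump slices a wedge, and the exchange of
pins within a turn-free part of a pin sequence. Reading a pin sequence backwards
out of a growing rectangle goes back to Brignall, Huczynska and
Vatter~\cite[Lemma 3.6]{bhv}. A related shortest-path construction for graphs is
due to Chudnovsky, Kim, Oum and Seymour~\cite[Proposition 2.1]{ckos}.

Section~\ref{sec-prelim} contains the definitions and the easy direction of
Theorem~\ref{thm-grid}. Section~\ref{sec-saw} introduces the growing rectangles
and proves Theorem~\ref{thm-saw}, and Section~\ref{sec-grid} finishes the proof
of Theorem~\ref{thm-grid}. We close with some remarks on the bounds.

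\section{Preliminaries}\label{sec-prelim}

Terms that are not defined here can be found in Vatter's survey~\cite{vatter}.

\subsection{Rectangles, intervals and griddability}

We identify a permutation with its plot, on which the eight symmetries of the
square act. Four of these fix 21, and those four permute the directions up,
down, left and right transitively.

All rectangles have sides parallel to the axes, and $\rect(X)$ is the smallest
one containing the set $X$. A point outside a rectangle $\R$ \emph{slices} it
\emph{vertically} if its $x$-coordinate is in the range of $\R$, and
\emph{horizontally} if its $y$-coordinate is. Any other point outside $\R$ lies
in one of its four \emph{corners}, NE, NW, SE or SW. To slice $X$ is to slice
$\rect(X)$.

A nonempty set $X$ of points of $\pi$ is an \emph{interval} if all other points
of $\pi$ lie in corners of $\rect(X)$. A permutation of length at least two is
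\emph{simple} if its only intervals are the singletons and the whole
permutation. Every permutation of length at least two can be partitioned into
intervals in such a way that choosing one point from each gives a simple
permutation~\cite{aa}.

The \emph{inversion graph} of a set of points joins two of them when they form a
copy of 21. Its connected components are the \emph{sum components} of the set,
and each lies NE of the preceding one. A set with only one component is
\emph{sum indecomposable}.

\begin{lemma}\label{lem-slice}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] A point that slices a sum indecomposable set $X$ slices a copy of 21
in $X$.
\item[(b)] Let $\pi$ be simple, and let $Z$ be a rectangle, possibly unbounded,
that does not contain all of $\pi$. Each nonsingleton sum component of
$\pi\cap Z$ contains a copy of 21 that is sliced by a point of $\pi$ outside
$Z$.
\end{enumerate}
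\end{lemma}

\begin{proof}
For (a), the slicing point divides $X$ into two nonempty parts, and some edge of
the inversion graph joins them. For (b), the component is not an interval of
$\pi$, so it is sliced by some point. No point of $\pi\cap Z$ slices it, and (a)
applies.
\end{proof}

A set of permutations is \emph{monotone griddable} if a bounded number of
horizontal and vertical lines suffices to cut each of its members into monotone
(possibly empty) cells. This property passes to subpermutations. By
Theorem~\ref{thm-hv}, therefore, the simple permutations of $\C$ are monotone
griddable if and only if, for some $k$, none of them contains $\oplus_k21$ or
$\ominus_k12$.

We also use the Erd\H{o}s--Szekeres Theorem~\cite{es}: a permutation of length
$mn$ has an increasing subsequence of length $n$ or a decreasing subsequence of
length $m$.

\subsection{Pin sequences}

A \emph{(proper) pin sequence}~\cite{bhv} is a sequence of points
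$p_1,\dots,p_m$ in which, for $2\le i<m$, the pin $p_{i+1}$ lies outside
$\rect(p_1,\dots,p_i)$ and lies horizontally or vertically between $p_i$ and
$\rect(p_1,\dots,p_{i-1})$. The usual definition also asks that each pin be
extreme among the points that slice the earlier pins. That holds automatically
in the permutation formed by the pins, and we are concerned only with whether
this permutation is contained in another.

For $i\ge3$, the pin $p_i$ is an \emph{up}, \emph{down}, \emph{left} or
\emph{right} pin according to its position relative to
$\rect(p_1,\dots,p_{i-1})$. Consecutive pins have perpendicular directions. A
pin $p_i$ with the same direction as $p_{i-2}$ is a \emph{turn}, and a pin
sequence with no turns is a \emph{spiral}.

\begin{proposition}[Brignall, Huczynska and Vatter~{\cite[Theorem 3.4]{bhv}}]
\label{prop-pins}
The points of a pin sequence $p_1,\dots,p_m$ with $m\ge5$ form a simple
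permutation, possibly after the deletion of one of $p_1$ and $p_2$.
\end{proposition}

\subsection{The structures in Theorems~\ref{thm-grid} and~\ref{thm-saw}}
\label{subsec-structures}

The following definitions are those of~\cite{aab}.

\paragraph{Sawtooth alternations}
A \emph{sawtooth alternation} of length $3n$ consists of a copy of $\oplus_n21$,
whose 21s we call \emph{teeth}, and a monotone sequence of $n$ \emph{slicers},
one slicing each tooth. The slicers all lie on the same side of the set of
teeth: below, above, left or right. The alternation is \emph{parallel} if the
slicers increase, and a \emph{wedge} if they decrease.

\paragraph{Sliced wedges}
Take a wedge of length $3(n-1)$ with its slicers below its teeth. Add a new
first tooth, placed so that the old teeth are NE of it and the old slicers are
SE of it. Then add a point that slices the new tooth and is the lowest (type 1),
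rightmost (type 2) or highest (type 3) point of the permutation. The result, or
its image under a symmetry fixing 21, is a \emph{sliced wedge sawtooth
alternation} of length $3n$.

\paragraph{Increasing oscillations}
An \emph{increasing oscillation} is a pin sequence that begins with a copy of 21
and continues with up and right pins only. These are the permutations whose
inversion graphs are paths (see~\cite[Proposition 1.16]{bv}), a fact we need
only for Theorem~\ref{thm-saw}.

\paragraph{Extensions of spirals}
Suppose that $p_{i-1}$ is an up pin and $p_i$ a right pin of a spiral; the other
cases are defined by symmetry. A \emph{type 1 extension} of $p_i$ is an extra
point $q$ such that $q$ and $p_i$ form a 21 that is sliced by at least one of
$p_{i-1}$ and $p_{i+1}$, and by nothing else. A \emph{type 2 extension} of $p_i$
consists of three extra points $q,r,s$ such that
\begin{enumerate}\setlength{\itemsep}{0pt}
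\item[(i)] either $p_{i-1},s$ form a 21 whose only slicing pin is $p_i$, or
$s,p_{i+1}$ form a 21 whose only slicing pin is $p_{i+2}$;
\item[(ii)] $q,r$ form a 21, sliced by $s$ alone, that is SW of $p_i$ and NE of
$\rect(p_1,\dots,p_{i-2})$;
\item[(iii)] $p_{i+1}$ separates $p_i$ from $q$ and $r$, and no other pin slices
$\{p_i,q,r\}$.
\end{enumerate}
A \emph{spiral with $k$ extensions} is a spiral together with extensions of $k$
different pins.

\medskip
The next lemma gives the easy direction of Theorem~\ref{thm-grid}.

\begin{lemma}\label{lem-easy}
For each $k$, every sufficiently large member of any of the four families in
Theorem~\ref{thm-grid} contains a simple permutation that contains $\oplus_k21$
or $\ominus_k12$. Here size is measured by length, turns or extensions, as
appropriate.
\end{lemma}

\begin{proof}
Up to symmetry, it suffices to find a subpermutation with a sum of $k$ copies of
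21 such that any interval containing one of the copies contains them all.
Indeed, take a minimal interval containing all the copies, and partition it into
intervals whose representatives form a simple permutation. By minimality no part
contains a whole copy. No part meets two copies either, since it would then
contain both. So the $2k$ points lie in different parts, and the simple
permutation contains $\oplus_k21$.

In the two sawtooth families we use the teeth. An interval containing a tooth
contains its slicer. In a parallel alternation with slicers below, it then
contains the earlier teeth and the later slicers. In a sliced wedge, it contains
the first tooth and the extreme point slicing that tooth. Either way it is
forced to contain every tooth.

In the other two families, ignore turns and extensions at the first ten and the
last three pins. Associate the pair $\{p_{i-1},p_i\}$ with a turn $p_i$, and the
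pair $\{q,p_i\}$ or $\{q,r\}$ with an extension of $p_i$. The pair lies inside
$\rect(p_3,\dots,p_{i+3})$ and in a corner of $\rect(p_1,\dots,p_{i-3})$. It is
a 21 if that corner is NE or SW, and a 12 otherwise. Hence $k$ pairs in the same
corner, with indices at least six apart, form $\oplus_k21$ or $\ominus_k12$. An
interval containing a pair contains two of $p_3,p_4,\dots$. (For type 2 it
contains $s$, and then one of its coordinate ranges covers $p_3,\dots,p_{i-3}$.)
Once we have made any deletion required by Proposition~\ref{prop-pins}, such an
interval contains all the pins, and therefore all the pairs.
\end{proof}

\section{Proof of Theorem~\ref{thm-saw}}\label{sec-saw}

Let $\pi$ be a simple permutation. A \emph{vertical step} replaces a rectangle
by the smallest rectangle containing it and all the points of $\pi$ that slice
it vertically. A \emph{horizontal step} is defined likewise. A \emph{growth
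sequence} $\R_0\subseteq\R_1\subseteq\cdots$ starts with the rectangle $\R_0$
spanned by a copy of 21, and alternates between the two kinds of step, beginning
with either. Step $i$ takes $\R_{i-1}$ to $\R_i$. Every side of every $\R_i$
passes through exactly one point of $\pi$. The \emph{level} of a point of $\pi$
is the least $i$ for which it lies in $\R_i$.

Step $i$ \emph{reaches} a copy of 21 if that copy is NE of $\R_{i-1}$ but not of
$\R_i$, or SW of $\R_{i-1}$ but not of $\R_i$. A step that reaches some copy of
21 in $\pi$ is \emph{active}. Finally, $\pi$ is \emph{$c$-fast} if each of its
growth sequences has at most $c$ active steps. This property is preserved by the
symmetries that fix 21.

\begin{lemma}\label{lem-growth}
In a growth sequence the following hold for all $i\ge1$.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] The points of level $i+1$ are exactly those that slice $\R_i$. In
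particular, some rectangle of the sequence contains all of $\pi$.
\item[(b)] If a side moves in step $i$, then the point on that side of $\R_i$
slices a copy of 21 lying in $\R_{i-1}$.
\item[(c)] The two points of a 21 that is NE or SW of $\R_0$ have levels
differing by at most one. If step $i$ reaches this 21, then the smaller level is
$i+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A step leaves one coordinate range unchanged, so every point that it adds slices
the previous rectangle.

(a) If step $i$ is vertical, say, then nothing slices $\R_i$ vertically, and
step $i+1$ adds all the points that slice it horizontally. As $\pi$ is simple,
the rectangles grow until they contain all of $\pi$.

(b) The points in $\R_0$ form a sum indecomposable set. A point added later
slices the previous rectangle, and so forms a 21 with a point on its boundary.
By induction each $\pi\cap\R_j$ is sum indecomposable, and
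Lemma~\ref{lem-slice}(a) applies.

(c) If one of the points has level $l$, then the other has a coordinate in the
range of $\R_l$, and so has level at most $l+1$ by (a). If step $i$ reaches the
21, then neither point slices $\R_{i-1}$ or lies in it, so neither lies in
$\R_i$; but one of them slices $\R_i$.
\end{proof}

We can now find sawtooth alternations in any $c$-fast permutation with a long
sum of 21s.

\begin{lemma}\label{lem-saw}
A $c$-fast simple permutation that contains a sum of $(5c)^{4mn}$ copies of 21
contains a parallel sawtooth alternation of length $3n$ or a wedge sawtooth
alternation of length $3m$.
\end{lemma}

\begin{proof}
Let $W$ be a sum of $5cK$ copies of 21, where $K\ge1$. We first find a copy $t$
of 21 inside $\rect(W)$, a point $s$, and a set $W'$ of $K$ of the copies in
$W$, such that up to one of the four symmetries fixing 21,
\begin{equation}\label{eq-jump}
\text{$W'$ is NE of $t$, and $s$ slices $t$ vertically and lies above $W'$.}
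\end{equation}

Start a growth sequence at a copy in $W$ that has at least $c(K+1)$ copies on
each side. All of these are reached, in at most $c$ steps, so some step reaches
at least $K+1$ copies on one side. Let $i$ be the first such step. The earlier
steps reach fewer than $c(K+1)$ copies on each side, so they reach neither end
of $W$, and $\R_{i-1}\subseteq\rect(W)$. By symmetry, suppose that step $i$ is
vertical and reaches $K+1$ copies to the NE. The top side moves past a point of
the last of these, so the point $s$ on the top of $\R_i$ lies above the other
$K$, which we take as $W'$. Lemma~\ref{lem-growth}(b) supplies $t$.

Apply this $4mn$ times, starting with the given sum $W_0$, to obtain sums
$W_0\supset W_1\supset\cdots$, copies $t_j\subseteq\rect(W_{j-1})$ and points
$s_j$. At least $mn$ of the triples $(t_j,s_j,W_j)$ have the same orientation,
which we may take to be the one in~\eqref{eq-jump}. Keep only these. All the
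copies after $t_j$ lie in $\rect(W_j)$, so they are NE of $t_j$ and below $s_j$.
Thus the $t_j$ form a sum of 21s, and every $s_j$ lies above the whole of this
sum. Now apply the Erd\H{o}s--Szekeres Theorem to the points $s_j$.
\end{proof}

The following lemma is needed only for Theorem~\ref{thm-saw}.

\begin{lemma}\label{lem-osc}
A simple permutation with no sawtooth alternation of length $3n$ and no
increasing oscillation of length $n$ is $4n^3$-fast.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-saw}, given Lemma~\ref{lem-osc}]
A counterexample would be $4n^3$-fast, contradicting Lemma~\ref{lem-saw} with
$m=n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-osc}]
Fix a growth sequence in the permutation $\pi$, and let $Q$ be the NE corner of
$\R_0$. By Lemma~\ref{lem-slice}(b), each nonsingleton sum component of
$\pi\cap Q$ has a 21 that is sliced by a point below $Q$ or to the left of $Q$.
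There are fewer than $2n^2$ such components, as otherwise $n^2$ of them are
sliced from the same side and the Erd\H{o}s--Szekeres Theorem gives a sawtooth
alternation of length $3n$.

A shortest path in the inversion graph of a component is induced, so it has
fewer than $n$ vertices. By Lemma~\ref{lem-growth}(c), each component therefore
meets fewer than $n$ levels. If step $i$ reaches a 21 in $Q$, then one of these
components meets level $i+1$, so there are fewer than $2n^3$ such steps. The
same holds for the SW corner.
\end{proof}

\section{Griddability of the simple permutations}\label{sec-grid}

Two things remain to be shown: that a wedge can be turned into a sliced wedge,
and that many active steps force turns or extensions. The first follows from one
more jump.

\begin{lemma}\label{lem-wedge}
Let $k\ge2$. A $c$-fast simple permutation that contains a wedge sawtooth
alternation of length $3(2ck+1)$ contains a sliced wedge sawtooth alternation of
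length $3k$.
\end{lemma}

\begin{proof}
By symmetry the slicers lie below the teeth. Start a growth sequence at the
first tooth. Call a triple, consisting of a tooth and its slicer, \emph{clear}
of a rectangle if the tooth is NE and the slicer SE of it. The other $2ck$
triples are clear of $\R_0$, and each ceases to be clear at some step $i$.
Either step $i$ reaches its tooth, or its slicer slices $\R_i$; in the latter
case the slicer lies in $\R_{i+1}$, and step $i+1$ reaches the tooth. So at most
$2c$ steps are involved, and at some step $i$ there are $k$ triples that cease
to be clear.

Consider the rightmost of these $k$ triples. In step $i$, either the bottom side
passes its slicer, or the right side or the top side passes a point of its
tooth. The point on that side of $\R_i$ is then, respectively, below, to the
right of, or above all of the other $k-1$ triples. By Lemma~\ref{lem-growth}(b)
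it slices a 21 in $\R_{i-1}$, and those triples are clear of $\R_{i-1}$. This is
a sliced wedge of type 1, 2 or 3.
\end{proof}

\begin{proposition}\label{prop-fast}
A simple permutation that contains neither a pin sequence with at least $k$
turns nor a spiral with $k$ extensions is $40k^2$-fast.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-grid}, given Proposition~\ref{prop-fast}]
If $\C$ contains one of the four families, then its simple permutations are not
monotone griddable, by Lemma~\ref{lem-easy} and Theorem~\ref{thm-hv}.

Otherwise, choose $k\ge2$ so that $\C$ contains no symmetry of a parallel or
sliced wedge sawtooth alternation of length $3k$, of a pin sequence with at
least $k$ turns, or of a spiral with $k$ extensions. Let $\pi\in\C$ be simple,
and put $c=40k^2$ and $m=2ck+1$. Then $\pi$ is $c$-fast by
Proposition~\ref{prop-fast}, so it has no wedge of length $3m$ by
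Lemma~\ref{lem-wedge}. By Lemma~\ref{lem-saw} it avoids $\oplus_N21$, where
$N=(5c)^{4mk}$. The same argument applies to the reverse of $\pi$, so $\pi$ also
avoids $\ominus_N12$. Theorem~\ref{thm-hv} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-fast}]
Suppose that a growth sequence in the permutation $\pi$ has more than $40k^2$
active steps, and let $\R_\ell$ be its first rectangle to contain all of $\pi$.
We shall construct a spiral with $k$ extensions.

\medskip\noindent\emph{The spiral.}
Say that a side \emph{sweeps} a point in a given step if the line through that
side moves onto or past the point. By Lemma~\ref{lem-growth}(a), a point of
level $i\ge3$ slices $\R_{i-1}$ but not $\R_{i-2}$. It is therefore swept both
in step $i-1$ and in step $i$.

Let $p_\ell$ be the point on a side of $\R_\ell$ that moved in step $\ell$. For
$i=\ell-1,\dots,2$ in turn, let $p_i$ be the point on the side of $\R_i$ that
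swept $p_{i+1}$ in step $i$. Then $p_i$ has level $i$. Let $p_1$ be any point of
$\pi$ in $\R_0$. For $i\ge2$, let $h_i\in\{x,y,-x,-y\}$ be the coordinate that
increases in the direction in which the side through $p_i$ moved. Writing
$h_i(\R)$ for the maximum of $h_i$ on $\R$, we have
\begin{equation}\label{eq-pins}
h_i(\R_{i-1})<h_i(p_{i+1})<h_i(p_i)=h_i(\R_i)\qquad(2\le i<\ell).
\end{equation}
Hence $p_1,\dots,p_\ell$ is a pin sequence, in which $h_i$ gives the direction
of $p_i$.

There are fewer than $k$ turns, so cutting $p_3,\dots,p_\ell$ just before each
turn leaves at most $k$ pieces. For one piece $p_u,\dots,p_v$, at least $38k$ of
the steps $u,\dots,v$ are active. We can therefore choose $k$ active steps
between $u+10$ and $v-10$, any two at least 13 apart. Call them \emph{sites}.
Within the piece we have $h_{l+2}=-h_l$.

\medskip\noindent\emph{Strips and cells.}
Define \emph{strips} $S_l$ for $u+4\le l\le v$, and \emph{cells} $Z_l$ for
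$u+5\le l\le v$, by
\[
S_l=\{q: h_l(p_{l-4})<h_l(q)\le h_l(p_l)\},\qquad Z_l=S_{l-1}\cap S_l ;
\]
see Figure~\ref{fig-cells}. The strips are alternately horizontal and vertical,
and they wind outwards around $\R_0$. Parallel strips are disjoint, and any four
consecutive cells lie in the four different corners of $\R_0$.
By~\eqref{eq-pins}, $p_l\in Z_l$. From now on our spiral is
$p_{u+5},\dots,p_v$, and its only pins in $S_l$ are $p_l$ and $p_{l+1}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.4]
\fill[black!22] (3,3) rectangle (5.5,5.5);
\fill[black!22] (-5.5,3) rectangle (-3,5.5);
\fill[black!22] (3,-5.5) rectangle (5.5,-3);
\fill[black!7] (5.5,3) rectangle (7,7);
\fill[black!7] (-7,5.5) rectangle (-3,7);
\fill[black!7] (3,-7) rectangle (7,-5.5);
\foreach \t in {-7,-3,3,7} {
  \draw[dotted] (-9.5,\t) -- (9,\t);
  \draw[dotted] (\t,-8) -- (\t,8);}
\draw[thick] (3,3) rectangle (7,7);
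\draw[thick] (-7,3) rectangle (-3,7);
\draw[thick] (3,-7) rectangle (7,-3);
\draw[gray,thick] (-0.9,-0.9) rectangle (0.9,0.9);
\node at (0,0) {\small $\R_0$};
\draw (-7,-2) -- (-2,-2);
\draw (-5.5,7) -- (-5.5,-2.5);
\draw (7,5.5) -- (-6,5.5);
\draw (5.5,-7) -- (5.5,6);
\draw (-9,-5.5) -- (6,-5.5);
\fill (-7,-2) circle (0.18) node[left] {$p_{j-2}$};
\fill (-5.5,7) circle (0.18) node[above] {$p_{j-1}$};
\fill (7,5.5) circle (0.18) node[right] {$p_j$};
\fill (5.5,-7) circle (0.18) node[below] {$p_{j+1}$};
\fill (-9,-5.5) circle (0.18) node[left] {$p_{j+2}$};
\draw[fill=white] (3.5,5) circle (0.18) node[right] {\small $a$};
\draw[fill=white] (5,3.5) circle (0.18) node[left] {\small $b$};
\draw[fill=white] (4.25,-4.2) circle (0.18) node[left] {\small $s$};
\node at (0,4.2) {$S_{j-1}$};
\node at (4.2,0) {$S_j$};
\node at (0,-4.2) {$S_{j+1}$};
\node at (-4.25,0) {$S_{j-2}$};
\node at (-8.4,4.2) {$Z_{j-1}$};
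\node at (5,7.8) {$Z_j$};
\node at (8.4,-4.2) {$Z_{j+1}$};
\end{tikzpicture}
\caption{Three consecutive cells. Inner points lie in the dark regions and outer
points in the light ones; any other point of a cell is a type 1 extension. The
hollow points form a type 2 extension of $p_j$.}\label{fig-cells}
\end{figure}

Any choice of points $z_l\in Z_l$ with $h_l(z_{l+1})<h_l(z_l)$ for all $l$ is
again a spiral with the same directions. This is because $z_l$ and $z_{l+1}$ lie
in $S_l$, while each earlier point lies in an earlier strip parallel to $S_l$,
where $h_l$ is smaller. Call a point $q\in Z_l$
\begin{align*}
\text{\emph{outer}}&\quad\text{if }h_l(q)>h_l(p_{l+1}),\\
\text{\emph{inner}}&\quad\text{if }h_l(q)<h_l(p_{l+1})\text{ and }
h_{l-1}(q)<h_{l-1}(p_l).
\end{align*}
Since each pin lies on the outside edge of its strip, we have the following
\emph{exchange rule}. An outer point $q\in Z_l$ may replace $p_l$, and at the
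same time any $q'\in Z_{l-1}$ with $h_{l-1}(q)<h_{l-1}(q')$ may replace
$p_{l-1}$.

\begin{claim}
Let $i$ be a site, and let $q$ be a point of level $l$, where $i-3\le l\le i+5$.
Then $q$ is a type 1 extension of a pin, or it is an inner or outer point of one
of $Z_l$, $Z_{l+1}$ and $Z_{l+2}$.
\end{claim}

To see this, note from~\eqref{eq-pins} that in step $l$ the side through $p_l$
moves within $S_l$, while the opposite side moves within $S_{l+2}$ and stops
short of $p_{l+3}$. Likewise, the sides move within $S_{l-1}$ and $S_{l+1}$ in
step $l-1$. As $q$ is swept in both steps,
\[
q\in(S_{l-1}\cup S_{l+1})\cap(S_l\cup S_{l+2})
 =Z_l\cup Z_{l+1}\cup Z_{l+2}\cup(S_{l-1}\cap S_{l+2}).
\]
Suppose that $q\in S_{l-1}\cap S_{l+2}$, and turn the picture so that $p_{l-2}$
is an up pin and $p_{l-1}$ a right pin. Then $q$ lies to the left of $p_{l-1}$
in $S_{l-1}$, above $p_{l-2}$ and below $p_{l+3}$. So $q,p_{l-1}$ is a 21 that
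is sliced by $p_{l-2}$, perhaps by $p_l$, and by no other pin: $q$ is a type 1
extension. Now suppose that $q$ lies in a cell $Z_t$ and is neither inner nor
outer. With $p_{t-1}$ an up pin and $p_t$ a right pin, $q$ is above $p_t$ and to
the left of $p_{t+1}$. So $q,p_t$ is a 21 sliced by $p_{t+1}$ alone, and $q$ is
again a type 1 extension. This proves the claim.

\medskip\noindent\emph{An extension at each site.}
Fix a site $i$. If the claim yields a type 1 extension then we use it, so assume
that it does not. Step $i$ reaches a copy of 21, which by symmetry is NE of
$\R_0$. By Lemma~\ref{lem-growth}(c) its points have levels $i+1$ or $i+2$, so
they lie among the cells $Z_{i+1},\dots,Z_{i+4}$. Only one of these, say $Z_j$,
is NE of $\R_0$, so $Z_j$ contains the whole copy. Reflecting in the main
diagonal if necessary, assume that $p_{j-1}$ is an up pin and $p_j$ a right pin.

By Lemma~\ref{lem-slice}(b), $Z_j$ contains a copy $a,b$ of 21, with $a$ on the
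left, that is sliced by a point $s\notin Z_j$. All three points lie in
$S_{j-1}\cup S_j$. A point of $S_l$ is outside $\R_{l-4}$, and lies in or slices
$\R_l$, so its level is between $l-3$ and $l+1$. The levels of $a$, $b$ and $s$
are therefore between $i-3$ and $i+5$, and by the claim each is an inner or
outer point of a cell. The cell containing $s$ must be $Z_{j-1}$ or $Z_{j+1}$.

If we can make $b$ the pin of $Z_j$ in such a way that a neighbouring pin slices
$a,b$, then $a$ is a type 1 extension of $b$, since no other pins lie in
$S_{j-1}\cup S_j$. We show that the exchange rule achieves this unless $a$, $b$
and $s$ are all inner.
\begin{itemize}
\item Let $s\in Z_{j-1}$, so that $y(b)<y(s)<y(a)$. If $b$ is outer, replace
$p_{j-1},p_j$ by $s,b$. If $b$ is inner, then $a$ is also to the left of
$p_{j+1}$, and so is inner. Hence $y(s)<y(a)<y(p_j)$, so $s$ is not outer, and
is inner too.
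\item Let $s\in Z_{j+1}$, so that $x(a)<x(s)<x(b)$. If $s$ is outer, replace
$p_j,p_{j+1}$ by $b,s$. If $s$ is inner, then $x(a)<x(s)<x(p_{j+1})$, so $a$ is
inner. If now $b$ is outer, then $p_{j+1}$ slices $a,b$, and we replace $p_j$ by
$b$.
\end{itemize}

When all three points are inner, they form a type 2 extension of $p_j$. Indeed,
$a$ and $b$ lie in $Z_j$, below $p_j$ and to the left of $p_{j+1}$, which gives
(ii) and (iii). An inner point of $Z_{j-1}$ is to the right of $p_{j-1}$ and
below $p_j$, while an inner point of $Z_{j+1}$ is to the left of $p_{j+1}$ and
above $p_{j+2}$. These give the two alternatives in (i).

\medskip\noindent\emph{Combining the sites.}
Each point that we add or remove at site $i$ lies in two of the thirteen strips
$S_{i-5},\dots,S_{i+7}$, and hence in no other strip. The slicing conditions
that define the extension involve only points of these strips. Different sites
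have disjoint sets of strips, so the $k$ modifications can be made
simultaneously and extend $k$ different pins. We obtain a spiral with $k$
extensions, which is the required contradiction.
\end{proof}

\section{Concluding remarks}

\paragraph{Bounds}
Our argument finds one of the structures of Theorem~\ref{thm-grid}, with $k$
teeth, turns or extensions, in any simple permutation containing a sum of
\[
(200k^2)^{4k(80k^3+1)}=k^{O(k^4)}
\]
copies of 21. Following the constants through~\cite{aab} gives $k^{O(k^9)}$. For
Theorem~\ref{thm-saw} the corresponding bounds are $n^{O(n^2)}$ and
$n^{O(n^3)}$. Lemma~\ref{lem-saw} is the only place where we lose more than a
polynomial factor.

\begin{question}
Does Theorem~\ref{thm-saw} hold with a bound of the form $2^{O(n)}$?
\end{question}

\paragraph{Decidability}
Albert, Atminas and Brignall ask whether one can decide, from a finite basis, if
the simple permutations of a class are monotone griddable. We have not addressed
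this question, although the description of the neighbourhood of a spiral by
cells may be of use in recognising extensions.

\end{document}
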